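\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Stability of Relativistic Matter]{A Short Proof of Stability of
Relativistic Matter \\ with Magnetic Fields at the Critical Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Frank, Lieb and
Seiringer that relativistic matter in an arbitrary magnetic field is stable
for $Z\alpha\leq 2/\pi$ and $q\alpha\leq 1/66.5$. The argument covers
$q\alpha\leq 1/65$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is an elementary proof that electrons with kinetic energy $|p+A|$,
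together with fixed nuclei, form a stable system up to and including the
critical nuclear charge $Z\alpha=2/\pi$. Here $A$ is any magnetic vector
potential and $\alpha$ is the fine-structure constant. A restriction on
$\alpha$ is also unavoidable. It is usually expressed through $q\alpha$,
where $q$ is the number of spin states, and in nature $q\alpha\approx1/68.5$.

The first stability proofs for $A=0$ are due to Conlon \cite{C} and to
Fefferman and de la Llave \cite{FL}. Lieb and Yau \cite[Thm.~2]{LY} reached
$Z\alpha=2/\pi$ for $A=0$ and $q\alpha\leq1/47$. The simpler arguments of
\cite[Thm.~1]{LY} and of Lieb, Loss and Siedentop \cite{LLS} admit a magnetic
field, but need $Z\alpha<2/\pi$. The critical case with a field was settled by
Frank, Lieb and Seiringer \cite{FLS1} for $q\alpha\leq1/66.5$. For much smaller
$\alpha$ it can also be treated by Hardy--Lieb--Thirring inequalities
\cite{FLS2}, whose proof was simplified in \cite{F}. Accounts of the subject
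can be found in \cite{LS} and \cite[Sect.~1.2]{RSS}.

As far as we know, the proof in \cite{FLS1} is the only one that covers the
critical charge, a magnetic field and the physical $\alpha$ together. It
modifies the proof in \cite{LY} and relies on most of it. The nonlocal operator
$|p+A|$ is localized around one nucleus after another, and the error is split
into a short-range and a long-range part. One then needs an eigenvalue bound
for the critical Coulomb operator in a ball, its transfer to the magnetic case,
Daubechies' inequality \cite{D}, and numerical bounds on the localization
errors.

None of these steps occurs below. We bound the kinetic energy from below by the
ordinary Dirichlet integral of a \emph{single real function} $f(x,t)$ on the
half-space $\R^3\times(0,\infty)$. At $t=0$, $f^2$ is the electron density, and
for $t>0$ the Pauli principle gives the \emph{pointwise} bound
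$f^2\leq q/(8\pi^2t^3)$. From then on neither the magnetic field nor any
operator appears. A Dirichlet integral can be divided among disjoint regions
without error. We give each nucleus a cylinder, where one integration by parts
controls the critical singularity. Elsewhere the Schwarz inequality on vertical
segments suffices. All constants can be checked by hand.

Several of the ideas are borrowed. The reduction to a one-body problem is that
of \cite{LY}, and Lemma~\ref{lem:el} is a variant of their electrostatic
inequality, which refines Baxter's \cite{B}. We include a short proof.
Representing the square root of an operator by an extension to a half-space is
a classical device; see \cite{CS,ST}. Passing to the square root of the density
goes back to \cite{HO} and was used for this problem in \cite{C,LLS}. The
diamagnetic inequality for $e^{-t|p+A|}$ is also the main tool of \cite{FLS1}.
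Our use of the Pauli principle is a semigroup version of Rumin's method
\cite{R}. Finally, the singular term of the function \eqref{eq:h} is the known
ground state for Kato's inequality in a half-space \cite{DDM,AFV}. What we add
is the combination of the extension with the pointwise Pauli bound, and the
inequality in a cylinder that exploits it.

\section{Definitions and Main Theorem}

Let $p=-i\nabla$ and $A\in L^2_{\rm loc}(\R^3;\R^3)$. The operator $(p+A)^2$ is
defined by the form $\|(p+A)u\|^2$ on
$H^1_A=\{u\in L^2(\R^3):(p+A)u\in L^2\}$, and $|p+A|$ is its square root. For
$N$ electrons of mass $m\geq0$, and $K$ nuclei with charges $Z_k\geq0$ at
distinct points $R_k$, the Hamiltonian is
\begin{equation*}
H_{N,K}:=\sum_{j=1}^N\Big(\sqrt{(p_j+A(x_j))^2+m^2}-m\Big)+\alpha V_{N,K}\,,
\end{equation*}
where $\alpha>0$ and
\begin{equation*}
V_{N,K}:=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{j,k}\frac{Z_k}{|x_j-R_k|}
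+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}\,.
\end{equation*}
We regard $H_{N,K}$ as a quadratic form on the states of finite kinetic energy
in $\wedge^NL^2(\R^3;\C^q)$.

\begin{theorem}[{\bf Stability up to the critical charge}]\label{thm:main}
If $q\alpha\leq1/65$ and $\alpha Z_k\leq2/\pi$ for every $k$, then
\begin{equation*}
H_{N,K}\geq-mN\,,
\end{equation*}
whatever $N$, $K$, $R_1,\dots,R_K$ and $A$ may be.
\end{theorem}

Since $1/65>1/66.5$, this contains the main theorem of \cite{FLS1}.

Apart from basic facts about Sobolev spaces and Newtonian potentials, we quote
two standard results. The first is the Pauli principle: the spin-summed
one-particle density matrix $\gamma$ of a normalized state in
$\wedge^NL^2(\R^3;\C^q)$ satisfies $0\leq\gamma\leq q$ on $L^2(\R^3)$
\cite[Sect.~3.1]{LS}. The second is the diamagnetic inequality, in the two
forms
\begin{align}
\big|\nabla|u|\big|&\leq|(p+A)u|\quad\text{a.e.,}&&u\in H^1_A\,,
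\label{eq:dia1}\\
\big|e^{-t|p+A|}u\big|&\leq e^{-t|p|}|u|\quad\text{a.e.,}&&u\in L^2(\R^3),\ t>0\,.
\label{eq:dia2}
\end{align}
For \eqref{eq:dia1} see \cite[Thm.~7.21]{LL}. Inequality \eqref{eq:dia2} is the
corresponding bound for $e^{-s(p+A)^2}$ \cite{S}, integrated by means of
$e^{-a}=\int_0^\infty e^{-s-a^2/(4s)}(\pi s)^{-1/2}\,ds$ for $a\geq0$.

\section{The kinetic energy as a Dirichlet integral}

For a function of $(x,t)\in\R^3\times(0,\infty)$, the symbol $\nabla$ denotes
the gradient in all four variables.

\begin{lemma}[{\bf Extension of the density}]\label{lem:ext}
Let $\gamma=\sum_{n=1}^M\lambda_n|u_n\rangle\langle u_n|$, where
$0\leq\lambda_n\leq q$ and the $u_n$ are orthonormal functions in the form
domain of $|p+A|$. Let $\rho=\sum_n\lambda_n|u_n|^2$. There is a function
$f\geq0$, belonging to $H^1(\R^3\times(0,T))$ for all $T<\infty$, such that
\begin{equation}\label{eq:energy}
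\int_0^\infty\!\!\int_{\R^3}|\nabla f|^2\,dx\,dt\leq\Tr\gamma|p+A|\,.
\end{equation}
For a.e.\ $x$, the function $f(x,\cdot)$ is locally absolutely continuous on
$[0,\infty)$, and
\begin{equation}\label{eq:pauli}
f(x,0)^2=\rho(x)\,,\qquad
f(x,t)^2\leq\frac q{8\pi^2t^3}\quad\text{for all }t>0\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $P=|p+A|$ and put
\begin{equation*}
U_n(\cdot,t):=e^{-tP}u_n\,,\qquad f:=\Big(\sum_n\lambda_n|U_n|^2\Big)^{1/2}.
\end{equation*}
By the spectral theorem,
\begin{equation}\label{eq:spec}
\int_0^\infty\!\big(\|\partial_tU_n\|^2+\|(p+A)U_n\|^2\big)\,dt
=2\int_0^\infty\!\|Pe^{-tP}u_n\|^2\,dt=(u_n,Pu_n)\,.
\end{equation}
In particular, we may use the representatives
$U_n(x,t)=u_n(x)+\int_0^t\partial_sU_n(x,s)\,ds$. This gives the asserted
continuity and the value of $f$ at $t=0$. The Schwarz inequality and
\eqref{eq:dia1} yield
\begin{equation*}
|\nabla f|^2\leq\sum_n\lambda_n\big|\nabla|U_n|\big|^2
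\leq\sum_n\lambda_n\big(|\partial_tU_n|^2+|(p+A)U_n|^2\big)\,.
\end{equation*}
With \eqref{eq:spec} and $\|U_n(\cdot,t)\|\leq1$, this proves
\eqref{eq:energy} and the $H^1$ property.

The operator $e^{-t|p|}$ is convolution with a function of squared $L^2$ norm
\begin{equation*}
(2\pi)^{-3}\int_{\R^3}e^{-2t|\xi|}\,d\xi=\frac1{8\pi^2t^3}\,.
\end{equation*}
Apply \eqref{eq:dia2} and the Schwarz inequality to $u=\sum_nc_nu_n$, where $c$
is a unit vector in $\C^M$. We get $|\sum_nc_nU_n(x,t)|^2\leq(8\pi^2t^3)^{-1}$
for a.e.\ $x$. The supremum over a countable dense set of such $c$ gives
$\sum_n|U_n(x,t)|^2\leq(8\pi^2t^3)^{-1}$. For a.e.\ $x$ this holds for all
rational $t>0$, and then for all $t>0$ by continuity. Since $\lambda_n\leq q$,
\eqref{eq:pauli} follows.
\end{proof}

\section{The critical singularity in a cylinder}

Let $\mathcal B$ be the unit ball in $\R^3$ and let
$\mathcal C:=\mathcal B\times(0,\frac12)$. No boundary condition is imposed in
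the next lemma.

\begin{lemma}[{\bf Kato's inequality in a cylinder}]\label{lem:cyl}
For every real $f\in H^1(\mathcal C)$,
\begin{equation}\label{eq:cyl}
\frac2\pi\int_{\mathcal B}\Big(\frac1{|x|}+\frac14\Big)f(x,0)^2\,dx
\leq\int_{\mathcal C}|\nabla f|^2\,dx\,dt
+28\,\big\|f(\cdot,\tfrac12)\big\|_{L^\infty(\mathcal B)}^2\,.
\end{equation}
\end{lemma}

\begin{proof}
With $r=|x|$, define
\begin{equation}\label{eq:h}
h(r,t):=\frac2\pi\int_t^\infty\frac{ds}{r^2+s^2}
+\frac{(1-t)r^2-3t^2+t^3}2-\frac t{40}-\frac14\,.
\end{equation}
The first term equals $\frac2{\pi r}\arctan\frac rt$. It is the Newtonian
potential in $\R^4$ of a uniform charge on the half-line $\{x=0,\ t\leq0\}$.
The rest is a harmonic polynomial. Hence $h$ is smooth and harmonic on
$\overline{\mathcal C}\setminus\{0\}$, and there
\begin{equation}\label{eq:ht}
-\partial_th=\frac2{\pi(r^2+t^2)}+\frac{r^2}2+3t-\frac{3t^2}2+\frac1{40}>0\,.
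\end{equation}
We examine $h$ on the three parts of the boundary.

\emph{The bottom, $t=0$.} Here $h=1/r+r^2/2-1/4$. Since $\pi>3$,
\begin{align}\label{eq:bottom}
-\frac\pi2\,\partial_th-\Big(\frac1r+\frac14\Big)h
&\geq\Big(\frac1{r^2}+\frac{3r^2}4+\frac3{80}\Big)
-\Big(\frac1{r^2}+\frac r2+\frac{r^2}8-\frac1{16}\Big)\notag\\
&=\frac58\Big(r-\frac25\Big)^2\geq0\,.
\end{align}

\emph{The side, $r=1$.} For $0\leq t\leq\frac12$ we have
$\arctan t\geq t/(1+t^2)\geq4t/5$, and so
\begin{equation}\label{eq:side}
\partial_rh=\frac2\pi\Big(\arctan t+\frac t{1+t^2}\Big)-t
\geq\Big(\frac{16}{5\pi}-1\Big)t\geq0\,.
\end{equation}

\emph{The top, $t=\frac12$.} Let $\beta:=\arctan2=1.1071\ldots$. Insert the
tangent line bound
$(r^2+s^2)^{-1}\geq(1+s^2)^{-1}+(1-r^2)(1+s^2)^{-2}$ into \eqref{eq:h}. This
gives
\begin{align*}
h&\geq\frac{2\beta}\pi+\frac{\beta-2/5}\pi\,(1-r^2)+\frac{r^2}4-\frac{23}{40}\\
&\geq0.704+0.225\,(1-r^2)+0.25\,r^2-0.575>0.35\,.
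\end{align*}
By \eqref{eq:ht}, $h$ is therefore positive on all of
$\overline{\mathcal C}\setminus\{0\}$. Moreover, at $t=\frac12$,
\begin{equation*}
\int_{\mathcal B}|\partial_th|\,dx
=4\pi\int_0^1\Big(\frac{2/\pi}{r^2+1/4}+\frac{r^2}2+\frac{23}{20}\Big)r^2\,dr
=8-4\beta+\frac{29\pi}{15}<9.8\,,
\end{equation*}
whence
\begin{equation}\label{eq:top}
\int_{\mathcal B}\frac{|\partial_th|}h\,dx<\frac{9.8}{0.35}=28\,.
\end{equation}

Now let $f$ be smooth on $\overline{\mathcal C}$ and zero near the origin.
Green's formula, with $\partial_n$ the outward normal derivative, gives
\begin{equation*}
0\leq\int_{\mathcal C}h^2\,|\nabla(f/h)|^2
=\int_{\mathcal C}\big(|\nabla f|^2-\nabla(f^2/h)\cdot\nabla h\big)
=\int_{\mathcal C}|\nabla f|^2-\int_{\partial\mathcal C}\frac{\partial_nh}h\,f^2\,.
\end{equation*}
By \eqref{eq:bottom} and \eqref{eq:side}, it follows that
\begin{equation}\label{eq:gs}
\frac2\pi\int_{\mathcal B}\Big(\frac1{|x|}+\frac14\Big)f(x,0)^2\,dx
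\leq\int_{\mathcal C}|\nabla f|^2
+\int_{\mathcal B}\frac{|\partial_th|}h\,f^2\,\Big|_{t=1/2}\,dx\,.
\end{equation}
Such $f$ are dense in $H^1(\mathcal C)$, because a point in $\R^4$ has zero
capacity. The right side of \eqref{eq:gs} is continuous on $H^1(\mathcal C)$ by
the trace theorem, and Fatou's lemma applies to the left side. Thus
\eqref{eq:gs} holds for all real $f\in H^1(\mathcal C)$, and \eqref{eq:top}
completes the proof.
\end{proof}

\begin{remark}
The first term of \eqref{eq:h}, taken alone, gives Kato's inequality
$|p|\geq2/(\pi|x|)$. Its normal derivative on the side of $\mathcal C$ has the
wrong sign, and the second term corrects this. The last two terms adjust the
potential on the bottom.
\end{remark}

\section{An electrostatic inequality}\label{sec:el}

In this section $K\geq2$. Let $\mathcal B_k$ be the open ball about $R_k$ of
radius $D_k:=\frac12\min_{l\neq k}|R_k-R_l|$, and set
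\begin{gather*}
\Omega:=\R^3\setminus\bigcup_k\mathcal B_k\,,\qquad S:=\sum_kD_k^{-1}\,,\\
\delta(x):=\min_k|x-R_k|\,,\qquad\ell(x):=\min_k\,\max\{|x-R_k|,D_k\}\,.
\end{gather*}
Suppose that $x$ lies in the Voronoi cell $\Gamma_k:=\{x:|x-R_k|=\delta(x)\}$
and that $l\neq k$. Then $|x-R_l|\geq\frac12|R_k-R_l|\geq\max\{D_k,D_l\}$, and
therefore
\begin{equation}\label{eq:geo}
x\notin\mathcal B_l\qquad\text{and}\qquad
\ell(x)=\max\{|x-R_k|,D_k\}\leq|x-R_l|\,.
\end{equation}
Thus the balls are disjoint, $\mathcal B_k\subset\Gamma_k$, $\ell=D_k$ on
$\overline{\mathcal B_k}$, and $\ell=\delta$ on $\Omega$.

The cell $\Gamma_k$ misses an open half-space at distance $D_k$ from $R_k$. The
integral of $|x-R_k|^{-4}$ equals $\pi/D_k$ over that half-space and $4\pi/D_k$
over the complement of $\mathcal B_k$. Hence, as in \cite[Sect.~IV]{LLS},
\begin{equation}\label{eq:3pi}
\int_\Omega\delta(x)^{-4}\,dx\leq3\pi S\,.
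\end{equation}

\begin{lemma}[{\bf One-body bound on the Coulomb potential}]\label{lem:el}
If $Z_1=\dots=Z_K=Z\geq36$, then
\begin{equation*}
V_{N,K}\geq-Z\sum_{j=1}^N\Big(\frac1{\delta(x_j)}+\frac1{4\ell(x_j)}\Big)
+\frac{Z^2}8\,S\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma_k$ and $\mu_j$ be the uniform probability measures on
$\partial\mathcal B_k$ and on the sphere of radius $\ell(x_j)/10$ about $x_j$,
respectively. Put
\begin{equation*}
\nu:=Z\sum_k\sigma_k-\sum_j\mu_j\,,\qquad v:=\nu*|x|^{-1}\,,\qquad\psi:=Z/\ell\,.
\end{equation*}
Both $v$ and $\psi$ are Lipschitz and $O(|x|^{-1})$ at infinity, with gradients
$O(|x|^{-2})$. Expand $\int|\nabla(v-\psi)|^2\geq0$ and integrate by parts,
using $-\Delta v=4\pi\nu$. With \eqref{eq:3pi} this gives
\begin{equation}\label{eq:dirichlet}
\frac12\int v\,d\nu-\int\psi\,d\nu\geq-\frac1{8\pi}\int|\nabla\psi|^2
=-\frac{Z^2}{8\pi}\int_\Omega\delta^{-4}\geq-\frac38Z^2S\,.
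\end{equation}

Let $E$ be the sum of the two repulsive terms in $V_{N,K}$, and define
$\Phi(y):=\sum_{l\neq k}|y-R_l|^{-1}$ for $y\in\Gamma_k$. Then
\begin{equation}\label{eq:V}
V_{N,K}=E-Z\sum_j\big(\Phi(x_j)+\delta(x_j)^{-1}\big)\,.
\end{equation}
By Newton's theorem, a unit charge spread uniformly over the sphere $|y-z|=a$
has potential $1/\max\{|y-z|,a\}$. Hence its self-energy is $1/(2a)$, and
smearing does not increase the repulsion between two charges. By
\eqref{eq:geo}, the potential of $\sum_k\sigma_k$ is $\Phi+1/\ell$.
Consequently
\begin{align*}
\frac12\int v\,d\nu&\leq E+\frac{Z^2}2S+\sum_j\frac5{\ell(x_j)}
-Z\sum_j\int\Big(\Phi+\frac1\ell\Big)\,d\mu_j\,,\\
\int\psi\,d\nu&=Z^2S-Z\sum_j\int\frac1\ell\,d\mu_j\,,
\end{align*}
and \eqref{eq:dirichlet} implies
\begin{equation}\label{eq:E}
E\geq\frac{Z^2}8S+\sum_j\Big(Z\int\Phi\,d\mu_j-\frac5{\ell(x_j)}\Big)\,.
\end{equation}

It remains to compare $\int\Phi\,d\mu_j$ with $\Phi(x_j)$. Let
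$x_j\in\Gamma_k$, and write $a=\ell(x_j)$ and $b=9a/10$. On the support of
$\mu_j$ we have $\delta(y)\geq\min\{|y-R_k|,b\}$ by \eqref{eq:geo}, and hence
\begin{equation*}
\Phi(y)=\sum_l\frac1{|y-R_l|}-\frac1{\delta(y)}
\geq\sum_{l\neq k}\frac1{|y-R_l|}-\frac1b+\frac1{\max\{|y-R_k|,b\}}\,.
\end{equation*}
The sum over $l\neq k$ has $\mu_j$-average $\Phi(x_j)$. The average of the last
term over a sphere of radius $a/10$ is a continuous superharmonic function of
the center $z$ of that sphere. It equals $1/a$ when $|z-R_k|=a$, by Newton's
theorem. By the minimum principle it is at least $1/a$ when $|z-R_k|\leq a$,
and in particular at $z=x_j$. Thus
\begin{equation*}
\int\Phi\,d\mu_j\geq\Phi(x_j)-\frac1b+\frac1a=\Phi(x_j)-\frac1{9\ell(x_j)}\,.
\end{equation*}
We insert this into \eqref{eq:E} and use \eqref{eq:V}. The lemma follows
because $5+Z/9\leq Z/4$ for $Z\geq36$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

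Since $\sqrt{(p+A)^2+m^2}\geq|p+A|$, we may take $m=0$. Put $Z:=2/(\pi\alpha)$
and note that $Z\geq130/\pi>36$. The potential $V_{N,K}$ is affine in each
$Z_k\in[0,Z]$ separately, so it is a convex combination of the potentials in
which each $Z_k$ is $0$ or $Z$ (this observation is from \cite{DL}). After
discarding the uncharged nuclei, we may therefore assume that all charges equal
$Z$. The case $K=0$ is trivial. The case $K=1$ follows from $K=2$ by letting
$|R_2|\to\infty$ in $V_{N,1}\geq V_{N,2}-Z^2/|R_1-R_2|$.

Let $K\geq2$, then. In the notation of Section~\ref{sec:el},
Lemma~\ref{lem:el} states that
\begin{equation*}
\alpha V_{N,K}\geq-\sum_{j=1}^NW(x_j)+\frac S{2\pi^2\alpha}\,,\qquad
W:=\frac2\pi\Big(\frac1\delta+\frac1{4\ell}\Big)\,.
\end{equation*}
As $1/\alpha\geq65q$, it suffices to prove
\begin{equation}\label{eq:goal}
\int_{\R^3}W\rho\,dx\leq\Tr\gamma|p+A|+\frac{65\,q}{2\pi^2}\,S
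\end{equation}
for every density matrix $0\leq\gamma\leq q$ of finite kinetic energy, with
density $\rho$. By monotone convergence in the eigenfunction expansion of
$\gamma$, we may assume that $\gamma$ has finite rank. Let $f$ be the function
of Lemma~\ref{lem:ext}.

\emph{Inside the balls.} On $\mathcal B_k$ we have
$W=\frac2\pi\big(|x-R_k|^{-1}+(4D_k)^{-1}\big)$. Apply Lemma~\ref{lem:cyl} to
$f(R_k+D_kx,D_kt)$ and multiply by $D_k^2$. By \eqref{eq:pauli} at height
$D_k/2$, we obtain
\begin{equation}\label{eq:in}
\int_{\mathcal B_k}W\rho\,dx
\leq\int_0^{D_k/2}\!\!\int_{\mathcal B_k}|\nabla f|^2\,dx\,dt
+\frac q{8\pi^2}\cdot\frac{28\cdot2^3}{D_k}\,.
\end{equation}

\emph{Outside the balls.} For a.e.\ $x$ and every $T>0$, the Schwarz inequality
and the identity $(a-b)^2=\frac34a^2-3b^2+(\frac a2-2b)^2$ give
\begin{equation*}
\int_0^T|\partial_tf(x,t)|^2\,dt\geq\frac{\big(f(x,0)-f(x,T)\big)^2}T
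\geq\frac3{4T}\,\rho(x)-\frac q{8\pi^2}\cdot\frac3{T^4}\,,
\end{equation*}
where we used \eqref{eq:pauli} again. On $\Omega$ we have $W=5/(2\pi\delta)$,
and we choose $T=3\pi\delta(x)/10$, so that $3/(4T)=W(x)$. By \eqref{eq:3pi}
and $\pi^3>31$,
\begin{equation*}
\int_\Omega\frac3{T^4}\,dx\leq3\Big(\frac{10}{3\pi}\Big)^4\,3\pi S
=\frac{10^4}{9\pi^3}\,S<36\,S\,.
\end{equation*}
Therefore
\begin{equation}\label{eq:out}
\int_\Omega W\rho\,dx\leq\int_0^\infty\!\!\int_\Omega|\nabla f|^2\,dx\,dt
+\frac q{8\pi^2}\cdot36\,S\,.
\end{equation}

The sets $\mathcal B_1,\dots,\mathcal B_K,\Omega$ partition $\R^3$. Adding
\eqref{eq:out} to the inequalities \eqref{eq:in} and using \eqref{eq:energy},
we arrive at
\begin{equation*}
\int_{\R^3}W\rho\,dx\leq\Tr\gamma|p+A|+\frac{(224+36)\,q}{8\pi^2}\,S\,.
\end{equation*}
This is \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
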